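\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\sm}{\mathsf{m}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{The Monge problem for degenerate Finsler metrics\\ and Ma\~n\'e potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent Abstract:\\
We solve the Monge problem for Finsler distances whose Hessian may degenerate, so that geodesics may branch. The result covers every real-analytic Finsler metric, and every supercritical real-analytic convex superlinear Lagrangian on a compact manifold. Flat faces are allowed after a generic conformal change. The regularity is sharp: optimal maps exist for all the metrics of a Denjoy--Carleman class if and only if the class is quasi-analytic.

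\medskip
\noindent R\'esum\'e:\\
On r\'esout le probl\`eme de Monge pour des distances de Finsler dont la hessienne peut d\'eg\'en\'erer, en particulier pour toutes les m\'etriques analytiques. Parmi les classes de Denjoy--Carleman, le r\'esultat vaut exactement pour les classes quasi-analytiques.
\end{small}

\bigskip

Given a cost $c$ on a manifold $M$ and two probability measures $\mu_0$ and $\mu_1$, the Monge problem asks for a Borel map $T$ which sends $\mu_0$ to $\mu_1$ and minimizes
$$
\int_M c(x,T(x))\,d\mu_0 .
$$
We are concerned with the case where $c$ is a distance and $\mu_0$ is absolutely continuous.

For norms on $\Rm^n$ the question is settled. After the work of Sudakov \cite{Su}, complete proofs for the Euclidean norm were given in \cite{EG,CFM,TW,Am}, and \cite{CFM} also treats smooth uniformly convex norms. The hypotheses on the norm were then relaxed. Crystalline norms are treated by Ambrosio, Kirchheim and Pratelli \cite{AKP}, strictly convex norms by Caravenna \cite{Car}, and arbitrary norms by Champion and De Pascale \cite{CD}. Kobayashi \cite{Ko} adapted the last proof to metrics for which straight lines are geodesics.

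On curved spaces, the Riemannian case is due to Feldman and McCann \cite{FM}. Bernard and Buffoni \cite{BB} treated $C^2$ Finsler metrics with positive definite Hessian, or equivalently supercritical Tonelli Lagrangians, and Figalli \cite{Fi} removed their compactness assumption. Assouline and Manini \cite{AM} have recently considered Lagrangians which take infinite values, with a Hessian which is still positive definite inside the domain. The metric theory of Bianchini and Cavalletti \cite{BC,Cav} requires that geodesics do not branch, or a curvature bound which makes branching negligible.

The positivity of the Hessian is a real restriction. It fails for $\ell^4$ norms, and so it excludes many of the quartic line elements which Riemann proposed as the first case beyond quadratic ones. When it fails, the geodesic equation is not Lipschitz. Minimizing geodesics can merge and branch, and the Lipschitz estimate on the directions of the transport rays, on which \cite{FM,BB,Fi} rest, is lost.

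Our purpose is to determine when this hypothesis can be dropped. We show that it can for analytic, and more generally tame, metrics, and that it cannot for smooth ones. The main new point is the following. The graph of the differential of a Kantorovich potential is Lagrangian in a weak sense. Hence a smallest tame set which carries a part of positive measure of this graph is coisotropic. Verdier's regularity condition then traps the geodesics in this set for a short time, and there they solve a Lipschitz equation. We have no control on the rays after that time, and it turns out that none is needed.

\section{Introduction}

We state the results, and reduce the Lagrangian statement to the Finsler one.

\subsection{Optimal maps for degenerate Finsler distances}

Let $M$ be a smooth connected manifold without boundary, of dimension $n$. By a \emph{Finsler metric} we mean a continuous function $F:TM\to[0,\infty)$ which is convex and positively $1$-homogeneous on each fiber, and vanishes only on the zero section. It need not be symmetric. The distance $c(x,y)$ is the infimum of $\int F(\gamma,\dot\gamma)\,dt$ over the Lipschitz curves from $x$ to $y$. We always assume that this infimum is attained, as it is when $M$ is compact or complete. The dual metric and its unit sphere bundle are
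$$
H(x,p)=\max\{p\cdot v: F(x,v)=1\},\qquad \Sigma=\{H=1\}\subset T^*M .
$$

A \emph{transport plan} is a measure on $M\times M$ with marginals $\mu_0$ and $\mu_1$, and $K(\mu_0,\mu_1)$ is the minimum of $\int c\,d\mu$ over all plans. We say that $F$ has the \emph{Monge property} if, whenever $\mu_0$ is absolutely continuous and $K(\mu_0,\mu_1)<\infty$, there is a Borel map $T$ such that
$$
T_\sharp\mu_0=\mu_1,\qquad \int_M c(x,T(x))\,d\mu_0=K(\mu_0,\mu_1).
$$
For such $\mu_0$ and compact $M$, the number $K(\mu_0,\mu_1)$ is also the infimum over maps \cite[Theorem 2.1]{Am}, so this is exactly the existence of an optimal map.

Our positive results use the following hypothesis, which every $C^{1,1}$ metric satisfies.

\medskip\noindent
\textbf{(S)} Outside the zero section, $F$ is $C^1$ and locally semiconcave (with a linear modulus).
\medskip

The word \emph{definable} refers to some o-minimal structure on the real field, see \cite{DM}. The reader may think of semialgebraic or bounded subanalytic sets. We call $F$ \emph{locally definable} if $M$ is covered by charts $U$ in which $F$ is definable on $U\times\Rm^n$.

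\begin{defn}
A covector $z\in\Sigma$ is \emph{regular} if $H$ is $C^{1,1}$ near $z$. It is \emph{tame} if $H$ is $C^1$ near $z$, and a neighborhood of $z$ in $\Sigma$ is definable in some smooth system of canonical coordinates of $T^*M$.
\end{defn}

\begin{thm}\label{main}
Let $F$ be a Finsler metric satisfying \textup{(S)}. If each point of $\Sigma$ is regular or tame, then $F$ has the Monge property.
\end{thm}

For the metrics of \cite{BB,Fi} all the points of $\Sigma$ are regular. Here are the principal new cases.

\begin{cor}\label{analytic}
The metric $F$ has the Monge property in each of the following cases.
\begin{enumerate}
\item It satisfies \textup{(S)}, is locally definable, and has strictly convex unit balls.
\item It is real-analytic outside the zero section.
\item It is given by $F(x,v)=(\sum_{i=1}^m|\omega_i(x)\cdot v|^r)^{1/r}$, where $r\in[2,\infty)$ and the $\omega_i$ are real-analytic one-forms spanning $T^*M$.
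\end{enumerate}
\end{cor}

\begin{proof}
In case 1, we have in a chart $H(x,p)=\max_{|v|=1}p\cdot v/F(x,v)$, which is definable. The maximizer is unique for $p\neq0$, so $H$ is $C^1$ there, and every point of $\Sigma$ is tame.

The two other cases reduce to the first. An analytic metric is locally definable in $\Rm_{\rm an}$. If one of its unit spheres contained a segment, $F$ would be constant on the line containing this segment, which is impossible. The metrics of case 3 are $C^2$, have strictly convex balls, and are locally definable in $\Rm_{\rm an,exp}$.
\end{proof}

Branching does occur for these metrics. On $\Rm^2$, take $F^4=(1+x_2^2)v_1^4+v_2^4$ and set $g(s)=1-(1+s^2)^{-1/3}$. The $C^1$ function $u=x_1+\int_0^{x_2}{\rm sgn}(s)g(s)^{3/4}ds$ solves $H(x,du)=1$, so all the solutions of $\dot x=\partial_pH(x,du_x)$ are minimizing. They satisfy $\dot x_2={\rm sgn}(x_2)g(x_2)^{1/4}$, and $g(s)^{1/4}\sim3^{-1/4}|s|^{1/2}$ at zero. Such a solution can follow the axis $x_2=0$ and leave it, on either side, at any time.

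\subsection{Optimal maps for supercritical Ma\~n\'e potentials}

Let $M$ be compact, and let $L:TM\to\Rm$ be convex and superlinear in the fibers. Its Ma\~n\'e potential $c^L(x,y)$ is the infimum of $\int_0^tL(\gamma,\dot\gamma)\,ds$ over all $t>0$ and all curves from $x$ to $y$. We call $L$ \emph{supercritical} if $L-df>0$ for some smooth function $f$ on $M$. This is the form to which the hypothesis is reduced in \cite{BB}.

\begin{thm}\label{lagr}
Let $L$ be supercritical, locally $C^{1,1}$, and strictly convex in the fibers. Assume that, near each point of $TM$, either $L$ is $C^2$ with $\partial^2_vL$ positive definite, or $L$ is definable in the coordinates induced by a chart of $M$. Then there is an optimal map for the cost $c^L$ whenever $\mu_0$ is absolutely continuous. In particular, this holds for every supercritical, convex, superlinear and real-analytic Lagrangian.
\end{thm}

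\begin{proof}[Reduction to Theorem \ref{main}]
We use the classical correspondence with Finsler metrics, see \cite{IS}. Put $L'=L-df$ and
$$
F(x,v)=\inf_{\tau>0}\tau L'(x,v/\tau).
$$
This is a Finsler metric. For $v\neq0$, the function of $\tau$ is strictly convex and tends to infinity at both ends. Its unique minimizer $\tau(x,v)$ is continuous, hence $F$ satisfies (S). We have $F\leq L'$, and the change of time $dt=\tau(\gamma,\gamma')\,ds$ turns the length of an immersed $C^1$ curve into its $L'$-action. So $c^L(x,y)=c(x,y)+f(y)-f(x)$, and the two costs have the same optimal maps.

The Legendre transform $H_L$ of $L$ is $C^1$, and it is locally either $C^2$ or definable. The unit ball of $H$ is $\{H_L(x,p+df_x)\leq0\}$, and $H_L(x,df_x)<0$. By convexity and the implicit function theorem, $H$ is $C^1$ outside the zero section, and it is $C^2$ at the points of $\Sigma$ which correspond to the first alternative. The other points are tame, because the coordinates $(x,p+df_x)$ are canonical. Finally, an analytic convex superlinear function is not affine on any segment, so it is strictly convex.
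\end{proof}

\subsection{Flat faces and sharpness}

Strict convexity can be traded for genericity.

\begin{thm}\label{generic}
Let $M$ be compact, and let $F$ be locally definable and satisfy \textup{(S)}. Its unit spheres may have flat parts. Then $e^\phi F$ has the Monge property for all $\phi$ in a residual subset of $C^\infty(M)$.
\end{thm}

In view of \cite{Car,CD}, one could hope that every smooth Finsler metric has the Monge property. This is false, and the threshold can be located exactly. Let $(\sm_k)$ be a positive sequence such that $\sm_k/k!$ is non-decreasing and log-convex, and $\sup_k(\sm_{k+1}/\sm_k)^{1/k}<\infty$. The associated \emph{Denjoy--Carleman class} $\mC$ consists of the functions which locally satisfy bounds $|\partial^\alpha f|\leq CR^{|\alpha|}\sm_{|\alpha|}$. It contains the analytic functions and is stable under composition. It is quasi-analytic, that is, its elements are determined by their Taylor series, exactly when $\sum\sm_k/\sm_{k+1}=\infty$.

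\begin{thm}\label{sharp}
Let $n\geq2$.
\begin{enumerate}
\item All the Finsler metrics on $\Tm^n$ which are of class $\mC$ outside the zero section have the Monge property if and only if $\mC$ is quasi-analytic. When it is not, there is a counterexample with strictly convex unit balls.
\item Let $N$ be any norm on $\Rm^n$ whose unit sphere contains a segment. There are functions $\phi$, arbitrarily small in $C^\infty(\Tm^n)$, such that $e^\phi N$ does not have the Monge property.
\end{enumerate}
In the counterexamples, both $\mu_0$ and $\mu_1$ have bounded densities.
\end{thm}

So tameness cannot be replaced by smoothness in Theorem \ref{main}, and the word ``residual'' cannot be removed from Theorem \ref{generic}. We do not settle the case of definable metrics which violate (S), such as $\ell^r$ metrics with $r<2$, nor that of non-generic definable metrics with flat faces. We also leave open the case of smooth metrics whose spheres have finite order of contact with lines.

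\subsection{Conventions}

In Sections \ref{plans} to \ref{map}, the metric satisfies (S), the measure $\mu_0$ is absolutely continuous, and $K(\mu_0,\mu_1)$ is finite. Unless another measure is named, null sets refer to the Lebesgue class, and $|A|$ is the measure of $A$ in a chart. The letter $C$ denotes a constant which may change from line to line. We write $\pi:T^*M\to M$ for the projection, and $X_f=(\partial_pf,-\partial_xf)$ for the Hamiltonian vector field of $f$, so that $X_fg=-X_gf$.

\section{Transport plans}\label{plans}

We use Kantorovich duality in the form of \cite[Theorem 5.10(ii)]{Vi}: a plan is optimal if and only if it is concentrated on the contact set $\{u^c(y)-u(x)=c(x,y)\}$ of some $c$-convex function $u$. Since $c$ satisfies the triangle inequality and vanishes on the diagonal, a $c$-convex function is finite, equals $u^c$, and satisfies
$$
u(y)-u(x)\leq c(x,y).
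$$
In particular it is locally Lipschitz. We fix such a potential $u$, associated with one optimal plan, and we write
$$
x\preceq y\quad\hbox{when}\quad u(y)-u(x)=c(x,y).
$$
This relation is closed and transitive. The set $\mO$ of plans concentrated on it is non-empty and weakly compact, and all its elements are optimal.

Let $\mT_\epsilon$ be the set of points $x$ for which there is $y\succeq x$ with $c(x,y)\geq\epsilon$, and let $\mT=\bigcup_{\epsilon>0}\mT_\epsilon$. These sets are $\sigma$-compact. At the points of differentiability of $u$, we put
$$
P(x)=(x,du_x).
$$
We shall see that $P(x)\in\Sigma$ when $x\in\mT$. Theorems \ref{main} and \ref{generic} will both follow from the next statement.

\begin{thm}\label{refined}
If $P(x)$ is regular or tame for almost every $x\in\mT$, then $\mO$ contains a plan which is induced by a Borel map.
\end{thm}

As in \cite{AP,AKP,BB}, we start from a secondary variational problem. Set $\theta=\arctan u$, and fix a plan $\mu$ which minimizes $\int(\theta(y)-\theta(x))^2d\mu$ over $\mO$.

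\begin{lem}\label{monotone}
The plan $\mu$ is concentrated on a $\sigma$-compact set $\Gamma\subset\{x\preceq y\}$ with the following property. If $(x,y)$ and $(x',y')$ belong to $\Gamma$, and if $x\preceq y'$ and $x'\preceq y$, then
$$
(u(x')-u(x))\,(u(y')-u(y))\geq0 .
$$
\end{lem}

\begin{proof}
The plan $\mu$ is optimal, with finite cost, for the lower semicontinuous cost equal to $(\theta(y)-\theta(x))^2$ when $x\preceq y$ and to $+\infty$ otherwise. By \cite[Theorem 3.2]{AP}, such a plan is concentrated on a cyclically monotone Borel set. By inner regularity, we can take it $\sigma$-compact and contained in $\{x\preceq y\}$. Monotonicity for two points reads $(\theta(x')-\theta(x))(\theta(y')-\theta(y))\geq0$, and $\arctan$ is increasing.
\end{proof}

Because of branching, $\mu$ need not be induced by a map. It will be modified in Section \ref{map}.

\section{Calibrated curves and the differential of the potential}\label{curves}

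A Lipschitz curve $\gamma:[0,t_0]\to M$, with $t_0>0$, is \emph{calibrated} if $F(\gamma,\dot\gamma)=1$ almost everywhere and $u(\gamma(t))=u(\gamma(0))+t$. It is then minimizing, and $\gamma(s)\preceq\gamma(t)$ for $s\leq t$. Conversely, two distinct points $x\preceq y$ are joined by a calibrated curve, namely any minimizing curve with unit speed.

\begin{lem}\label{lift}
A calibrated curve $\gamma$ has a Lipschitz lift $z(t)=(\gamma(t),p(t))\in\Sigma$ such that, in charts and almost everywhere,
$$
p=\partial_vF(\gamma,\dot\gamma),\qquad \dot p=\partial_xF(\gamma,\dot\gamma).
$$
As long as $z(t)$ stays in an open set where $H$ is $C^1$, we have $\dot z=X_H(z)$.
\end{lem}

\begin{proof}
The velocity stays away from the zero section, so we can differentiate the length under smooth variations. The du Bois-Reymond lemma gives the two equations. If $F(x,v)=1$ and $p=\partial_vF(x,v)$, then $H(x,p)=1$, and the function $(x',p')\mapsto H(x',p')F(x',v)-p'\cdot v$ is non-negative and vanishes at $(x,p)$. If $H$ is differentiable there, we get $\partial_pH=v$ and $\partial_xH=-\partial_xF$.
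\end{proof}

The next lemma is the usual semiconcavity estimate, compare \cite{FF}. It does not use strict convexity.

\begin{lem}\label{below}
Fix a point $x_0$, a chart around it, and a small $\epsilon>0$. There are a ball $U$ centered at $x_0$ and a constant $C$ such that, for each calibrated curve $\gamma:[0,\epsilon]\to M$ with $x=\gamma(0)\in U$,
$$
u(x')\geq u(x)+p(0)\cdot(x'-x)-C|x'-x|^2\qquad\hbox{for all }x'\in U .
$$
In particular, if $u$ is differentiable at $x$, the lift of any calibrated curve issued from $x$ starts at $P(x)$.
\end{lem}

\begin{proof}
Let $\eta(t)=(1-t/\epsilon)(x'-x)$. The curve $\gamma+\eta$ joins $x'$ to $\gamma(\epsilon)$. If $U$ is small enough, (S) and Lemma \ref{lift} bound its length by
$$
\epsilon+\int_0^\epsilon(\dot p\cdot\eta+p\cdot\dot\eta)\,dt+C|x'-x|^2=\epsilon-p(0)\cdot(x'-x)+C|x'-x|^2 .
$$
This length is at least $u(\gamma(\epsilon))-u(x')=u(x)+\epsilon-u(x')$.
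\end{proof}

\begin{prop}\label{bracket}
Up to a null set, $\mT$ is a countable union of compact sets on each of which $P$ is defined and Lipschitz. Moreover, let $f$ and $g$ be $C^1$ functions on an open subset of $T^*M$, and let $A\subset\mT$ be a Borel set. If $f\circ P=g\circ P=0$ on $A$, then $(X_fg)\circ P=0$ almost everywhere on $A$.
\end{prop}

\begin{proof}
It is enough to work on the set $D$ of points of $\mT_\epsilon\cap U$ where $u$ is differentiable, with $U$ and $C$ as in Lemma \ref{below}. The function
$$
w(x')=\sup_{x\in D}\big[u(x)+du_x\cdot(x'-x)-C|x'-x|^2\big]+C|x'|^2
$$
is convex and finite on $\Rm^n$. It equals $u+C|\cdot|^2$ on $D$, and $du_x+2Cx$ is a subgradient of $w$ at $x\in D$. By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, the subdifferential of $w$ has a first order expansion, with a symmetric matrix, at almost every point. So for almost every $x\in D$ there is a symmetric matrix $W$ such that
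$$
du_{x'}=du_x+W(x'-x)+o(|x'-x|)\qquad\hbox{as }x'\to x,\ x'\in D .
$$
Such points $x$ belong to one of the sets
$$
\{x\in D:\ |du_{x'}-du_x|\leq k|x'-x|\hbox{ for all }x'\in D\hbox{ with }|x'-x|<1/k\},
$$
on which $P$ is locally Lipschitz. Inner regularity gives the first claim.

If in addition $x$ is a density point of $A\cap D$, the expansion shows that $\partial_xf+W\partial_pf=0$ and $\partial_xg+W\partial_pg=0$ at $P(x)$. Then
$$
X_fg=\partial_pf\cdot\partial_xg-\partial_xf\cdot\partial_pg=-\partial_pf\cdot W\partial_pg+W\partial_pf\cdot\partial_pg=0.\qedhere
$$
\end{proof}

\section{Transport beams}\label{beams}

In this section and the next one, the hypothesis of Theorem \ref{refined} is in force. The following notion is adapted from \cite{BB}. It concerns only the initial part of the rays.

\begin{defn}\label{beam}
A \emph{transport beam} consists of a compact set $B$, called its base, a time $\tau>0$, and a map $\chi$ from $[0,\tau]\times B$ to a relatively compact part of a chart, such that:
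\begin{itemize}
\item For $x\in B$, the curve $\chi(\cdot,x)$ is calibrated and starts at $x$. Every calibrated curve starting at $x$ agrees with it as long as both are defined.
\item For $x,x'\in B$, we have $|\chi(t,x)-\chi(t,x')-(x-x')|\leq Ct|x-x'|$.
\end{itemize}
\end{defn}

\begin{prop}\label{cover}
Each Borel set $A\subset\mT$ of positive measure contains a set of positive measure which is the base of a transport beam. Consequently, countably many bases cover almost all of $\mT$.
\end{prop}

We need two facts about a given o-minimal structure. Fix an integer $k\geq2$.

\medskip\noindent
\textbf{Cell decomposition} \cite{DM}. Given finitely many definable sets and maps, $\Rm^m$ has a finite partition into definable $C^k$ cells, compatible with the sets, on which the maps are $C^k$. Up to a permutation of coordinates, a cell of dimension $d$ is the graph of a definable $C^k$ map over an open subset of $\Rm^d$.

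\medskip\noindent
\textbf{Verdier stratification} (\cite{Ve} for subanalytic sets, \cite{Lo} in general). A definable set has a finite stratification into definable $C^k$ submanifolds, compatible with any given finite family of definable sets, with the following property. If $z_0$ belongs to a stratum $S$, then for $y\in S$ and for $z$ in any stratum $S'$, both close to $z_0$,
\begin{equation}\label{verdier}
{\rm dist}(\eta,T_zS')\leq C|z-y|\,|\eta|\qquad\hbox{for all }\eta\in T_yS .
\end{equation}
(For $S'=S$ this just expresses that $S$ is $C^2$.)

\medskip
The next lemma is the heart of the paper. Its last step, which combines \eqref{verdier} with Gronwall's lemma, is in the spirit of the rugose vector fields of \cite{Ve}.

\begin{lem}\label{trap}
Let $O\subset T^*M$ be an open set on which $H$ is $C^1$, and such that $Z=\Sigma\cap O$ is definable in canonical coordinates. Let $A\subset\mT$ be a compact set of positive measure on which $P$ is continuous, with $P(A)\subset Z$. Then there are an open set $O'\subset O$ and a $C^2$ submanifold $S\subset Z\cap O'$ such that:
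\begin{enumerate}
\item The set $\{x\in A:P(x)\in S\}$ has positive measure.
\item The field $X_H$ is tangent to $S$, and its restriction to $S$ is $C^1$.
\item A solution of $\dot z=X_H(z)$ in $Z\cap O'$ which starts in $S$ remains in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the given coordinates. Call a set $Y\subset Z$ \emph{charged} if $\{x\in A:P(x)\in Y\}$ has positive measure. Let $d\leq2n-1$ be the least dimension of a charged definable set. By cell decomposition, there is a charged $C^3$ cell $Y$ of dimension $d$. Split the coordinates as $z=(z',z'')\in\Rm^d\times\Rm^{2n-d}$ so that $Y$ is a graph $z''=\xi(z')$ over an open set, and put $q(z)=z''-\xi(z')$.

The components $q_i$ of $q$ vanish on $Y$. By Proposition \ref{bracket}, the definable set
$$
Y'=\{z\in Y:\ X_{q_i}q_j(z)=0\hbox{ for all }i,j\}
$$
is charged. The map $z\mapsto T_z\Sigma$ is definable on $Z$, so it is $C^1$ on each cell of a suitable decomposition. Take a $C^2$ Verdier stratification of $Z$ compatible with these cells and with $Y'$. Some stratum $S\subset Y'$ is charged. By minimality it has dimension $d$, hence it is open in $Y$. Since $S\subset Y'$, all the fields $X_{q_i}$ are tangent to $S$.

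Choose $z_0\in S$ all of whose neighborhoods in $S$ are charged. For $z\in Z$ close to $z_0$, the point $y=(z',\xi(z'))$ belongs to $S$, and $|z-y|=|q(z)|$. The stratum of $z$ is contained in $\Sigma$, so $dH_z$ vanishes on its tangent space. We apply \eqref{verdier} to $\eta=X_{q_i}(y)\in T_yS$. As $dH$ is locally bounded and $X_{q_i}$ is locally Lipschitz, we obtain
\begin{equation}\label{gronwall}
|X_Hq_i(z)|=|dH_z(X_{q_i}(z))|\leq|dH_z(X_{q_i}(y))|+C|z-y|\leq C|q(z)| .
\end{equation}
Let $O'$ be a neighborhood of $z_0$ such that \eqref{gronwall} holds on $Z\cap O'$ and $\{q=0\}\cap O'=S\cap O'$. We replace $S$ by $S\cap O'$. Claim 1 holds by the choice of $z_0$. Claim 3 follows from \eqref{gronwall} and Gronwall's lemma, and \eqref{gronwall} also shows that $X_H$ is tangent to $S$.

Finally, $X_H(z)$ spans the symplectic orthogonal of $T_z\Sigma$, and the Liouville form takes on it the value $p\cdot\partial_pH=1$. Thus $X_H(z)$ is a smooth function of the pair $(z,T_z\Sigma)$, and it is $C^1$ along $S$.
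\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
By Proposition \ref{bracket}, we can assume that $A$ is compact and contained in a chart and in some $\mT_\epsilon$, that $P$ is Lipschitz on $A$, and that all the points of $P(A)$ are regular or tame. Shrinking $A$ again, we can assume that $P(A)$ lies in an open set $O$ which is either as in Lemma \ref{trap}, or such that $H$ is $C^{1,1}$ on $O$. In the first case we take $S$ and $O'$ from the lemma, and in the second case we set $S=O'=O$. In both cases $X_H$ is a locally Lipschitz vector field on $S$. Let $\varphi_t$ be its local flow.

Let $B$ be a compact subset of positive measure of $\{x\in A:P(x)\in S\}$. The lift of a calibrated curve issued from $x\in B$ starts at $P(x)$ by Lemma \ref{below}, and its speed is locally bounded by Lemma \ref{lift}. So there is a time $\tau\in(0,\epsilon]$, the same for all these curves, before which the lift does not leave $O'$. It then stays in $S$, and coincides with $\varphi_t(P(x))$. We take $\tau$ so small that $\varphi_t$ is defined and uniformly Lipschitz on $P(B)$ for $t\leq\tau$, and we set
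$$
\chi(t,x)=\pi\varphi_t(P(x))=x+\int_0^t\partial_pH\big(\varphi_s(P(x))\big)\,ds .
$$
The first property of a beam holds because $B\subset\mT_\epsilon$. The second one holds because the integrand is Lipschitz in $x$, uniformly in $s$. The covering statement follows by exhaustion.
\end{proof}

The following consequence replaces the Fubini theorem of \cite{BB}. The argument is of the kind used in \cite{BC}.

\begin{lem}\label{return}
Let $E$ be a Borel subset of positive measure of the base of a beam. There are a point $x\in E$ and a sequence $t_j\downarrow0$ such that $\chi(t_j,x)\in E$ for all $j$.
\end{lem}

\begin{proof}
We may assume that $E$ is compact. For small $t$, the map $\chi_t=\chi(t,\cdot)$ multiplies distances by a factor between $1-Ct$ and $1+Ct$. So $|\chi_t(E)|\geq(1-Ct)^n|E|$. On the other hand, $\chi_t(E)$ lies in the $Ct$-neighborhood of $E$, whose measure tends to $|E|$. Hence $|\chi_t(E)\cap E|\to|E|$. The set $E_t=\{x\in E:\chi_t(x)\in E\}$ has measure at least $(1+Ct)^{-n}|\chi_t(E)\cap E|$, which also tends to $|E|$. Almost every point of $E$ therefore belongs to infinitely many of the sets $E_{1/j}$.
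\end{proof}

\section{From the distinguished plan to a map}\label{map}

We now prove Theorem \ref{refined}, and hence Theorems \ref{main} and \ref{lagr}. We first show that $\mu$ moves all the mass sitting at a point by the same distance. We then redistribute the mass along the common initial parts of the rays.

\begin{prop}\label{level}
For almost every $x$, the function $u$ is constant on $\Gamma_x=\{y:(x,y)\in\Gamma\}$.
\end{prop}

\begin{proof}
For a rational number $a$, let $\Lambda_a$ be the set of points $x$ such that $\Gamma_x$ meets both $\{u<a\}$ and $\{u>a\}$. It is a $\sigma$-compact subset of $\mT$, and we have to show that it is null. If it is not, Proposition \ref{cover} gives a beam whose base $B\subset\Lambda_a$ has positive measure. Let $x$ and $t_j$ be given by Lemma \ref{return} with $E=B$.

Choose $y\in\Gamma_x$ with $u(y)>a$, so that $y\neq x$. For large $j$, the point $x'=\chi(t_j,x)\in\Lambda_a$ lies on a calibrated curve from $x$ to $y$. Choose $y'\in\Gamma_{x'}$ with $u(y')<a$. Then $x\preceq x'\preceq y'$ and $x'\preceq y$, while $u(x')>u(x)$ and $u(y')<u(y)$. This contradicts Lemma \ref{monotone}.
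\end{proof}

Disintegrating $\mu$ over its first marginal, we obtain a Borel function $\ell\geq0$ such that $c(x,y)=\ell(x)$ for $\mu$-almost every $(x,y)$. We set $T(x)=x$ on $\{\ell=0\}$. By Proposition \ref{cover}, the set $\{\ell>0\}$ is, up to a $\mu_0$-null set, a countable disjoint union of Borel sets $E$ of the following kind: $E$ lies in the base of a beam $(B,\tau,\chi)$, and there is a rational number $a$ such that
$$
0<a-u(x)<\min(\tau,\ell(x))\qquad\hbox{for all }x\in E .
$$
We define $T$ separately on each such set. Let
$$
\rho(x)=\chi(a-u(x),x),\qquad x\in E .
$$
For $\mu$-almost every $(x,y)\in E\times M$, a calibrated curve from $x$ to $y$ has length $\ell(x)$, so it passes through $\rho(x)$. Thus
\begin{equation}\label{gate}
x\preceq\rho(x)\preceq y .
\end{equation}
Disintegrate the restriction of $\mu$ to $E\times M$ with respect to $b=\rho(x)$, as $\int\mu^b\,d\nu(b)$. Let $\mu_0^b$ and $\mu_1^b$ be the marginals of the probability measure $\mu^b$. For $\nu$-almost every $b$, the measure $\mu_0^b$ is concentrated on $\rho^{-1}(b)$, and by \eqref{gate} the measure $\mu_1^b$ is concentrated on $\{y:b\preceq y\}$.

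\begin{lem}
For $\nu$-almost every $b$, the measure $\mu_0^b$ has no atom.
\end{lem}

\begin{proof}
Otherwise there is an integer $k$ such that the Borel set
$$
E'=\{x\in E:\ \mu_0^{\rho(x)}(\{x\})\geq1/k\}
$$
has positive $\mu_0$-measure, and hence positive Lebesgue measure. Lemma \ref{return} gives $x\in E'$ and infinitely many distinct points $x_j=\chi(t_j,x)\in E'$. The curve $t\mapsto\chi(t_j+t,x)$ is calibrated, starts at $x_j$, and reaches the level $u=a$ at $\rho(x)$. By the uniqueness property in Definition \ref{beam}, $\rho(x_j)=\rho(x)$. So the probability measure $\mu_0^{\rho(x)}$ has infinitely many atoms of mass at least $1/k$, which is absurd.
\end{proof}

Identify $M$ with $[0,1]$ by a Borel isomorphism, and let $G_i(b,s)=\mu_i^b([0,s])$. The formula
$$
T(x)=\inf\{s\in[0,1]:\ G_1(\rho(x),s)\geq G_0(\rho(x),x)\}
$$
defines a Borel map on $E$. Since $\mu_0^b$ has no atom, $T$ sends $\mu_0^b$ to $\mu_1^b$ for $\nu$-almost every $b$. It follows that $T$ sends the restriction of $\mu_0$ to $E$ to the second marginal of the restriction of $\mu$ to $E\times M$. It also follows that $x\preceq\rho(x)\preceq T(x)$ for $\mu_0$-almost every $x\in E$.

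Collecting the pieces, we get a Borel map $T$ such that $T_\sharp\mu_0=\mu_1$ and $x\preceq T(x)$ for $\mu_0$-almost every $x$. The plan induced by $T$ belongs to $\mO$, and Theorem \ref{refined} is proved. \qed

\section{Generic conformal factors}

We prove Theorem \ref{generic}. The metric $e^\phi F$ satisfies (S), its dual is $e^{-\phi}H$, and its dual unit sphere bundle is $\{\log H=\phi\circ\pi\}$. By Theorem \ref{refined}, it suffices to find a residual set of functions $\phi$ such that, for every Kantorovich potential of $e^\phi F$, the covector $P(x)$ is regular for almost every $x\in\mT$.

Cover $M$ by finitely many charts $U$ in which $F$, and hence $H$, is definable. Decompose $U\times(\Rm^n\setminus\{0\})$ into cells of class $C^{2n+2}$ on which $\log H$ is $C^{2n+2}$, the coordinates $x$ being taken first. The covectors lying in open cells are regular. The cells which project to a null subset of $U$ can be ignored. On any other cell, some coordinate $p_j$ is a function of $x,p_1,\ldots,p_{j-1}$.

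These remaining cells are therefore covered by countably many compact pieces $Q$, independent of $\phi$, with the following property. There are $C^{2n+2}$ functions $q$ and $h$, defined near $Q$ in $T^*M$, such that $\partial_pq$ does not vanish, and such that $q=0$ and $h=\log H$ on $Q$. Put
$$
f_j^\phi=(X_q)^j(h-\phi\circ\pi),\qquad j=0,\ldots,2n .
$$
The functions $q$ and $f_0^\phi$ vanish at $P(x)$ whenever $x\in\mT$ and $P(x)\in Q$. Applying Proposition \ref{bracket} repeatedly, we see that all the $f_j^\phi$ vanish at $P(x)$ for almost every such $x$. Theorem \ref{generic} now follows from Baire's theorem and the next lemma.

\begin{lem}
The set of functions $\phi$ such that $f_0^\phi,\ldots,f_{2n}^\phi$ have no common zero in $Q$ is open and dense in $C^\infty(M)$.
\end{lem}

\begin{proof}
It is open because $Q$ is compact. For density, fix $\phi$ and a cutoff function $\psi$, supported in the chart and equal to one near $\pi(Q)$. Let $V$ be the space of polynomials of degree at most $2n$ in $x$. Consider the $C^1$ map
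$$
(z,R)\longmapsto\big(f_j^{\phi+\psi R}(z)\big)_{0\leq j\leq2n}\in\Rm^{2n+1},
$$
for $z$ near $Q$ and $R\in V$. It is affine in $R$, and we claim that its linear part is onto. Since $\partial_pq(z)\neq0$, there is an affine function $l$ of $x$ such that $l(\pi z)=0$ and $X_q(l\circ\pi)(z)=1$. The numbers $(X_q)^j(l^i\circ\pi)(z)$ vanish for $j<i$ and equal $i!$ for $j=i$, which proves the claim.

The zero set of our map is thus a $C^1$ manifold of dimension $2n+\dim V-(2n+1)$, if it is not empty. Its projection to $V$ is null, so there are arbitrarily small polynomials $R$ outside this projection.
\end{proof}

\section{Metrics without optimal maps}

We prove Theorem \ref{sharp}. The positive half of its first part follows from what precedes. If $\mC$ is quasi-analytic, the restrictions to compact boxes of functions of class $\mC$ are definable in an o-minimal structure, by the theorem of Rolin, Speissegger and Wilkie \cite{RSW}. A metric of class $\mC$ is then locally definable. It has strictly convex balls for the same reason as an analytic metric, and Corollary \ref{analytic} applies.

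The counterexamples use Katok's foliation, as described by Milnor \cite{Mi}. The idea that a set of positive measure which meets each ray only once obstructs transport maps comes from the discussion of Sudakov's argument in \cite{Am,AKP}.

\subsection{A family of curves}

For $b\in[1/4,3/4]$, let $\beta_b$ be the law of a number in $[0,1]$ whose binary digits are independent and equal to $1$ with probability $b$. The function $\Phi(b,y)=\beta_b([0,y])$ is an increasing homeomorphism in $y$, and it sends $\beta_b$ to Lebesgue measure. If $y$ has digits $y_k$, then
$$
\Phi(b,y)=\sum_{k\geq1}y_k(1-b)\prod_{j<k}b^{y_j}(1-b)^{1-y_j}.
$$
The $k$-th term and its derivative in $b$ are $O(k(3/4)^k)$.

Put $b(t)=\frac12+\frac14\sin2\pi t$ and $I=[-1/4,1/4]$. Choose a compact set $Y\subset[0,1]$ which contains no dyadic rational and satisfies $\int_I\beta_{b(t)}(Y)\,dt>0$. The set $Y$ is totally disconnected, and $\Phi$ and $\partial_b\Phi$ are continuous on $[1/4,3/4]\times Y$. Let $Y'\subset[0,1]^{n-2}$ be compact, totally disconnected and of positive measure (a point if $n=2$). We call \emph{leaves} the disjoint curves
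$$
[-1,3]\ni t\longmapsto\big(t,\Phi(b(t),y),y'\big),\qquad(y,y')\in Y\times Y' .
$$
Their union $\mathcal K$ is compact, its connected components are the leaves, and their velocities form a continuous vector field $X$ on $\mathcal K$.

The set $\mathcal K_0=\mathcal K\cap\{t\in I\}$ has positive measure. Let $\mu_0$ be the normalized Lebesgue measure on $\mathcal K_0$, and let $\mu_1$ be the average of its translates by $e_1$ and $2e_1$. Since $b$ has period one, these translations move the points of $\mathcal K_0$ forward along their leaves. We shall place $\mathcal K$, with these measures, in $\Tm^n$ by means of a linear isomorphism of small norm, and keep the same notation.

\begin{lem}\label{nomap}
Assume that there is a continuous function $u$ on $\mathcal K$ such that $c(x,y)\geq u(y)-u(x)$ on $\mathcal K\times\mathcal K$, with equality when $y$ follows $x$ on a leaf, and with strict inequality when $x$ and $y$ are on different leaves. Then no optimal map sends $\mu_0$ to $\mu_1$.
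\end{lem}

\begin{proof}
The plan which sends half of the mass at $x$ to $x+e_1$ and half to $x+2e_1$ has cost $\int u\,d(\mu_1-\mu_0)$. So an optimal map $T$ must keep $\mu_0$-almost every point on its leaf.

By the law of large numbers, $\mu_0$ is concentrated on the Borel set $E$ of points of $\mathcal K_0$ for which the digit $1$ has frequency $b(t)$ in $y$. Since $b$ is injective on $I$, the set $E$ meets each leaf at most once. For a Borel set $A\subset E$, the union $\hat A$ of the leaves meeting $A$ is therefore Borel, and $\hat A\cap E=A$. Let $E_1=\{x\in E:T(x)\in\mathcal K_0+e_1\}$. Then
$$
\mu_0(A\cap E_1)=\mu_1\big(\hat A\cap(\mathcal K_0+e_1)\big)=\tfrac12\mu_0(\hat A)=\tfrac12\mu_0(A).
$$
The choice $A=E$ gives $\mu_0(E_1)=1/2$, and the choice $A=E_1$ gives $\mu_0(E_1)=0$.
\end{proof}

\subsection{Norms with a flat face}

Let $\omega\leq N$ be a linear form which agrees with $N$ on a segment of the unit sphere. The field $X$ has the form $e_1+\lambda e_2$ with $\lambda$ bounded. We can thus choose the linear isomorphism so that $X$ takes its values in the cone over this segment. We take it so small that $N(y-x)$ is the distance of the flat torus $(\Tm^n,N)$ for $x,y\in\mathcal K$.

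Let $\phi\geq0$ be a smooth function whose zero set is exactly $\mathcal K$. It can be taken arbitrarily small. A minimizing curve for $e^\phi N$ between two points $x,y$ of $\mathcal K$ has length at least $N(y-x)\geq\omega(y-x)$. Equality forces $\phi$ to vanish along the curve, which then stays in one leaf. Forward arcs of leaves do give equality. Lemma \ref{nomap} applies with $u=\omega$, and this proves the second part of Theorem \ref{sharp}.

\subsection{Strictly convex metrics}

Assume that $\mC$ is not quasi-analytic. We first recall why each open subset of $\Tm^n\times\Rm^n$ is of the form $\{\varrho>0\}$ for a non-negative function $\varrho$ of class $\mC$. Convolve normalized indicator functions of intervals of lengths $\min(\delta,\sm_{k-1}/\sm_k)$, $k\geq1$. By \cite[Theorem 1.3.5]{Ho}, this gives a non-negative bump function whose $k$-th derivative is bounded by $C_\delta2^k\sm_{k+1}$, and whose support shrinks to a point as $\delta\to0$. Products of translates of these functions are of class $\mC$, with a constant $R$ independent of $\delta$. A series of such products with small enough positive coefficients provides $\varrho$.

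Scale $\mathcal K$ by the factor $1/20$, so that $u(x)=\sin2\pi x_1$ satisfies $du(X)>0$ on $\mathcal K$. Choose $\varrho(x,\omega)\geq0$ of class $\mC$, positive exactly on the open set
$$
\{|\omega|<1\}\setminus\{(x,\omega):x\in\mathcal K,\ \omega\cdot X(x)\geq0\}.
$$
We use the classical integral representation of norms, and define
$$
\kappa(x,v)=\int_{\Rm^n}\max(\omega\cdot v,0)\,\varrho(x,\omega)\,d\omega .
$$
This function is convex and positively homogeneous in $v$. For $v\neq0$, it vanishes exactly when $x\in\mathcal K$ and $v$ is a positive multiple of $X(x)$. Where $v_i\neq0$, we can take $\omega\cdot v$ as a variable of integration in place of $\omega_i$. This shows that $\kappa$ is of class $\mC$ outside the zero section. Its Hessian is
$$
\partial_v^2\kappa(x,v)(e,e)=\frac1{|v|}\int_{v^\perp}(\omega\cdot e)^2\varrho(x,\omega)\,d\omega .
$$
It is positive for all $e$ not parallel to $v$, unless $x\in\mathcal K$ and $v$ is parallel to $X(x)$.

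Set $F=\kappa+\epsilon\,du$. On the compact set $\{|v|=1\}$, the function $du$ is positive near the zeros of $\kappa$. So $F$ is a Finsler metric of class $\mC$ when $\epsilon>0$ is small. Its Hessian is that of $\kappa$, with at most two exceptional directions in each fiber, so its unit spheres contain no segment.

The length of a curve from $x$ to $y$ is $\epsilon(u(y)-u(x))+\int\kappa(\gamma,\dot\gamma)\,dt$. The integral vanishes on forward arcs of leaves. If it vanishes on a curve of unit speed, then this curve lies in $\mathcal K$, and hence in one leaf. Lemma \ref{nomap} applies with the function $\epsilon u$, and the proof of Theorem \ref{sharp} is complete. \qed

\end{document}
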